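# Beyond Shearer's bound: sharp zero-free regions for hypergraph independence polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each k ≥ 3 we determine, up to an additive error o(1/Δ), the radius of the largest zero-free disk for independence polynomials of k-uniform hypergraphs of maximum degree Δ. To first order it is (k−2) log Δ/Δ, and for linear hypergraphs it is (k−1) log Δ/Δ. This answers a question of Bencs and Buys. The best previously known radius was of order 1/Δ. We also extend the zero-free region to polynomially larger half-disks, and we improve the Shearer-type bound for arbitrary hypergraphs with few edges of size two at each vertex.

## 1. Introduction

Hypergraphs are finite, with distinct nonempty edges. A hypergraph is *linear* if any two edges share at most one vertex. A vertex set is *independent* if it contains no edge. Put
$$Z(\mathcal H;\boldsymbol\lambda)=\sum_{I\text{ independent}}\ \prod_{v\in I}\lambda_v .$$
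Let $\mathcal Z_k(\Delta)$ be the set of zeros of the univariate polynomials $Z(\mathcal H;\lambda)$, over all $k$-uniform $\mathcal H$ of maximum degree at most $\Delta$. Let $r_k(\Delta)=\inf\{|\lambda|:\lambda\in\mathcal Z_k(\Delta)\}$. Define $\mathcal Z_k^{\rm lin}(\Delta)$ and $r_k^{\rm lin}(\Delta)$ in the same way using linear hypergraphs.

### Previous results

Shearer [10] (see also [9]) showed that the optimal radius for graphs is
$$\lambda_s(\Delta)=(\Delta-1)^{\Delta-1}/\Delta^\Delta\sim 1/(e\Delta).$$
Galvin, McKinley, Perkins, Sarantis and Tetali [4] proved zero-freeness with radius $\lambda_s(\Delta+1)$ for all hypergraphs. Bencs and Buys [1] improved this to $\lambda_s(\Delta)$. They also obtained a zero-free neighbourhood of $(0,\lambda_c(\Delta))$, where $\lambda_c(\Delta)\sim e/\Delta$. Neumann [6, 7] treated general multi-body interactions, again with radius $\sim1/(e\Delta)$ for hypergraphs.

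In the other direction, an example of Samotij in [4] gives $r_k(\Delta)=O(\log\Delta/\Delta)$ for odd $k$. Zhang [12] constructed linear examples for all $k\ge3$. The best known bounds for large $\Delta$ were therefore
$$\frac{1+o(1)}{e\Delta}\le r_k(\Delta)\le r_k^{\rm lin}(\Delta)\le\frac{6k\log\Delta}{\Delta}.$$
Bencs and Buys [1] asked for the true asymptotics of $r_k^{\rm lin}(\Delta)$.

Along the positive axis, Liu, Wang, Yin and Yu [5] proved zero-freeness for $k$-uniform hypergraphs in a neighbourhood of width $\Theta_k(\Delta^{-2})$ of an interval $[0,\Theta_k(\Delta^{-2/k})]$.

### New results

**Theorem 1 (the optimal disks).** Fix $k\ge3$. As $\Delta\to\infty$,
$$\Delta\, r_k(\Delta)=(k-2)\log\Delta-k\log\log\Delta-k\log(k-2)-1+o(1),$$
$$\Delta\, r_k^{\rm lin}(\Delta)=(k-1)\bigl(\log\Delta-\log\log\Delta-\log(k-1)\bigr)+o(1).$$

For arbitrary hypergraphs, the degree in the Bencs–Buys bound can be replaced by the degree in edges of size two, down to $\Delta/\log\Delta$.

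**Theorem 2.** Fix $\varepsilon\in(0,1)$, let $\Delta$ be sufficiently large, and let $\Delta/\log\Delta\le\Delta_2\le\Delta$. Suppose that $\mathcal H$ has maximum degree at most $\Delta$ and that each vertex lies in at most $\Delta_2$ edges of size two. Then $Z(\mathcal H;\boldsymbol\lambda)\ne0$ whenever all $|\lambda_v|\le(1-\varepsilon)/(e\Delta_2)$.

Graphs show that the constant $1/e$ is optimal.

Theorem 1 follows from two more general results. For $r>0$ and $a\ge0$ put
$$\Omega(r,a)=\{\lambda\in\mathbb C:\ |\lambda|\le r,\ \operatorname{Re}\lambda\ge-a\}.$$

**Theorem 3 (zero-free regions).** Fix $k\ge3$, $\varepsilon\in(0,1)$ and $\gamma>\max(1/2,2/k)$. There is $c_0=c_0(k,\varepsilon)>0$ such that the following holds for sufficiently large $\Delta$. Let $\mathcal H$ have maximum degree at most $\Delta$ and all edges of size at least $k$. Let all $\lambda_v\in\Omega(r,a)$. Then $Z(\mathcal H;\boldsymbol\lambda)\neq0$ in each of these cases:

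- **(a)** $r\le c_0\Delta^{-1/2}$ and $\Delta^2r^ke^{a\Delta}\le(1-\varepsilon)/e$;
- **(b)** $\mathcal H$ is linear, $r\le\Delta^{-\gamma}$ and $re^{a\Delta/(k-1)}\le1-\varepsilon$.

**Theorem 4 (matching zeros).** Fix $k\ge3$. Consider a sequence of pairs $(\Delta,\mu)$ with $\mu\in\mathbb C$, $\Delta\to\infty$ and $\Delta|\mu|\to\infty$. Suppose that either

- **(a)** $\Delta|\mu|^2\to0$ and $|\Delta^2\mu^ke^{-\Delta\mu}|=1/e$; or
- **(b)** $|\mu|\le\Delta^{-\gamma}$ for a fixed $\gamma>2/3$, and $|\mu e^{-\Delta\mu/(k-1)}|=1$.

Then $\mathcal Z_k(\Delta)$ in case (a), and $\mathcal Z_k^{\rm lin}(\Delta)$ in case (b), contains a point $\lambda$ with
$$\operatorname{Re}(\lambda-\mu)=o(1/\Delta),\qquad \operatorname{Im}(\lambda-\mu)=O(1/\Delta).$$

**Corollary 5.** Fix $k\ge3$.

1. For some $c>0$ and all large $\Delta$, the half-disk $\Omega(c\Delta^{-\max(1/2,2/k)},0)$ avoids $\mathcal Z_k(\Delta)$. For $k=3$ the optimal radius of such a half-disk is $(e^{-1/3}+o(1))\Delta^{-2/3}$.
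2. The sets $(\Delta/\log\Delta)\,\mathcal Z_k(\Delta)$ converge to the half-plane $\{\operatorname{Re}z\le-(k-2)\}$. That is, every point of this half-plane is a limit of rescaled zeros, and every compact set outside it is eventually free of them. For $\mathcal Z_k^{\rm lin}(\Delta)$ the same holds with $k-1$ in place of $k-2$.

For $k\ge5$, the thin region of [5] reaches further along the positive axis than our half-disk.

### Method

The arguments of [1, 4] divide by partition functions in which some vertices are forced to be occupied. Beyond Shearer's radius these can vanish. We bound them only from above, and divide only by partition functions of subfamilies of the original edge set.

We use the deletion and contraction identities of [4], with a weighting of shortened edges in the spirit of "measure and conquer" [3]. A different amortization over shortened edges appears in [2].

Throughout, $\ell=\log\Delta$ and $\Delta$ is sufficiently large. Asymptotic estimates may depend on $k,\varepsilon,\gamma$, but are uniform in the hypergraph, in $r,a$, and in the activities.

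## 2. A branching lemma

Let $\mathcal H$ have vertex set $V$ and maximum degree at most $\Delta$. We identify $\mathcal H$ with its edge set. In all applications $\lambda_v\in\Omega(r,a)$ with $r=O(\Delta^{-1/2})$ and $a=O(\ell/\Delta)$. Put
$$p_v=\frac{\lambda_v}{1+\lambda_v},\qquad \alpha=-\log(1-a),\qquad q=re^\alpha,\qquad\sigma=\Delta^{-1/3},\qquad\rho=\frac q{1-\sigma}.$$
Since $|1+\lambda_v|\ge1-a$,
$$|p_v|\le q\le\sigma/2,\qquad|1-p_v|\le e^\alpha,\qquad\rho=(1+o(1))r,\qquad\alpha\Delta=a\Delta+o(1).$$

For a multiset $E$ of subsets of $V$, define
$$Q(E)=\sum_{\substack{I\subseteq V\\ I\text{ contains no member of }E}}\ \prod_{v\in I}p_v\prod_{v\notin I}(1-p_v).$$
Then $Z(\mathcal H;\boldsymbol\lambda)=Q(\mathcal H)\prod_v(1+\lambda_v)$. Also $Q(E)=1$ if $E$ has no members, and $Q(E)=0$ if the empty set is a member.

Write $+$ for multiset union. For $S\subseteq V$, let $E-S$ consist of the members disjoint from $S$, let $E/S=\{f\setminus S:f\in E\}$, and let $p^S=\prod_{v\in S}p_v$. We write $v$ for $\{v\}$. Splitting the defining sum gives
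$$Q(E)=(1-p_v)Q(E-v)+p_vQ(E/v),\tag{1}$$
$$Q(E+\{f\})=Q(E)-p^fQ(E/f).\tag{2}$$

**States.** A *state* $(H,G)$ consists of a subfamily $H\subseteq\mathcal H$ and a multiset $G$ of *fragments*. Each fragment $g$ is a nonempty subset of an edge of $\mathcal H\setminus H$, and different fragments are assigned to different edges. Each fragment carries a weight $w(g)\ge0$. In particular, $H+G$ has maximum degree at most $\Delta$.

Let $w(G)$ be the total weight. Let $d_G(v)$ and $W_G(v)$ be the number and the total weight of the fragments containing $v$.

Fix a finite class $\mathcal C$ of states that contains $(\mathcal H,\varnothing)$ and is closed under removing members of $H$ or of $G$.

**Costs.** To *pin* a set $S$, replace $H$ by $H-S$ and $G$ by
$$G^S=G/S+\{f\setminus S:\ f\in H,\ f\cap S\ne\varnothing\}.$$
Thus $(H+G)/S=(H-S)+G^S$. We call the fragments in the second summand *new*.

If $S$ contains a member of $H+G$, define the *cost* $c_{H,G}(S)$ to be $0$. Otherwise put
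$$c_{H,G}(S)=\min\ \rho^{|S|}e^{w(G^S)-w(G)},$$
where the minimum is over all weightings of $G^S$ with $(H-S,G^S)\in\mathcal C$. The cost is infinite if there is no such weighting.

**Lemma 6.** Suppose that $c_{H,\varnothing}(v)\le\sigma/2$ for all $H\subseteq\mathcal H$ and $v\in V$. Suppose also that every $(H,G)\in\mathcal C$ with $G\neq\varnothing$ satisfies at least one of the following conditions.

- **(V)** Some vertex $v$ with $d_G(v)>0$ satisfies
$$\frac{1+\sigma}{1-\sigma}e^{-W_G(v)}+c_{H,G}(v)\le1.$$
- **(F)** Some fragment $g$ satisfies $c_{H,G\setminus\{g\}}(g)\le w(g)$.
- **(S)** Some singleton fragment $g=\{v\}$ satisfies
$$\alpha+\sum_i c_{H_i,G-v}(f_i)\le w(g),$$
where $f_1,f_2,\dots$ are the edges of $H$ containing $v$, and $H_i=(H-v)+\{f_1,\dots,f_{i-1}\}$.

Then, for all $H\subseteq\mathcal H$ and $v\in V$,
$$|Q(H)-Q(H-v)|\le\sigma|Q(H-v)|.\tag{3}$$
In particular $Z(\mathcal H;\boldsymbol\lambda)\ne0$.

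*Proof.* Together with (3) we prove
$$|Q(H+G)|\le e^{w(G)}|Q(H)|\qquad\text{for }(H,G)\in\mathcal C.\tag{4}$$
The *size* of a family is the sum of the cardinalities of its members, and the size of a state is that of $H+G$. Assume that (3) and (4) hold for all sizes less than $N$.

Let $H$ have size $N$. If $v$ lies in no edge of $H$, then (3) is trivial. Otherwise pinning $v$ reduces the size, so (4) gives
$$|p_vQ(H/v)|\le c_{H,\varnothing}(v)\,|Q(H-v)|.$$
Now (3) follows from (1) and $|p_v|\le\sigma/2$. Iterating (3), for $H$ of size at most $N$ we have
$$|Q(H-S)|\le(1-\sigma)^{-|S|}|Q(H)|.\tag{5}$$

Next let $(H,G)\in\mathcal C$ have size $N$. We may assume $G\ne\varnothing$. Suppose that $(H',G')\in\mathcal C$, that $H'-S=H-S$, and that $(H'+G')/S$ has size less than $N$. Induction and (5) give
$$|p^SQ((H'+G')/S)|\le c_{H',G'}(S)\,e^{w(G')}|Q(H)|.\tag{6}$$
If $S$ contains a member of $H'+G'$, both sides of (6) are zero.

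In case (V), use (1). By induction and (5), its first term has modulus at most
$$\frac{1+\sigma}{1-\sigma}e^{w(G)-W_G(v)}|Q(H)|.$$
Bounding its second term by (6) gives (4).

In case (F), put $G'=G\setminus\{g\}$. By (2), induction and (6),
$$|Q(H+G)|\le(1+w(g))\,e^{w(G')}|Q(H)|\le e^{w(G)}|Q(H)|.$$

In case (S), put $G'=G-v$. Since $(H+G)/v$ has an empty member, (1) and repeated use of (2) give
$$Q(H+G)=(1-p_v)\Bigl[Q(H+G')+\sum_ip^{f_i}Q((H_i+G')/f_i)\Bigr].$$
We have $H_i-f_i=H-f_i$ because $v\in f_i$. By induction and (6), the modulus of the right side is at most
$$e^\alpha\Bigl(1+\sum_ic_{H_i,G'}(f_i)\Bigr)e^{w(G')}|Q(H)|\le e^{w(G)}|Q(H)|.$$

This completes the induction. Taking $S=V$ in (5) shows that $Q(\mathcal H)\neq0$. ∎

Put $D=\Delta/\ell^2$. The next lemma handles vertices that lie in many fragments.

**Lemma 7.** Fix $0<\delta\le1/2$. Suppose that all weights are at least $\delta/\Delta$, that $d_G(v)\ge D$, and that $c_{H,G}(v)\le Ae^{sd_G(v)}$, where
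$$0\le A=O(\Delta^{-1/2}),\qquad0\le s=O(\ell/\Delta),\qquad Ae^{s\Delta}\le\delta/2.$$
Then $v$ satisfies (V).

*Proof.* The function $F(d)=\frac{1+\sigma}{1-\sigma}e^{-\delta d/\Delta}+Ae^{sd}$ is convex. We have
$$F(D)=e^{-\delta/\ell^2}+O(\sigma)<1,\qquad F(\Delta)\le e^{-\delta}+\delta/2+o(1)<1.$$
Hence $F<1$ on $[D,\Delta]$. ∎

## 3. Proof of Theorem 2

Take
$$r=a=\frac{1-\varepsilon}{e\Delta_2},\qquad\delta=\frac\varepsilon2,\qquad x=\frac{1-\delta}{\Delta_2},\qquad\eta=\frac\delta\Delta.$$
Then $e^{x\Delta}\le\Delta^{1-\delta}$. Let $\mathcal C$ consist of all states in which singleton fragments have weight $\eta+x$ and all other fragments have weight $\eta$.

Pinning $S$ creates at most $|S|\Delta$ new fragments. Each additional singleton comes from a fragment meeting $S$, from an edge of size two meeting $S$, or from an edge meeting $S$ at least twice. Since $\eta\Delta+x\Delta_2=1$,
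$$c_{H,G}(v)\le e\rho\, e^{xd_G(v)},\qquad c_{H,G}(S)\le\prod_{v\in S}\bigl(e\rho\, e^{xd_G(v)+x\Delta/2}\bigr).$$
In particular $c_{H,\varnothing}(v)\le\sigma/2$. As $e\rho\,e^{x\Delta}=O(\ell\Delta^{-\delta})$, Lemma 7 gives (V) if some $d_G(v)\ge D$.

Otherwise we use $e\rho\,e^{xD}=(1-\varepsilon+o(1))/\Delta_2\le x$. A singleton then costs at most $x$. A set of size $j\ge2$ costs at most
$$(xe^{x\Delta/2})^j\le\ell^2\Delta^{-1-\delta}\le\eta.$$
So every fragment satisfies (F), and Lemma 6 applies. ∎

## 4. Proof of Theorem 3(a)

**Parameters.** If $r<\ell/(2\Delta)$, replace both $r$ and $a$ by $\ell/(2\Delta)$. This enlarges the region, and the hypotheses still hold. So assume $r\ge\ell/(2\Delta)$. The hypothesis then gives $a=O(\ell/\Delta)$.

Fix $\delta\in(0,1/2]$ with $e^{(2k+1)\delta}(1-\varepsilon)<1$, and let $c_0=\sqrt\delta/3$. Put
$$\eta=\delta/\Delta,\qquad x=\alpha+1/\Delta,\qquad\hat\rho=e^{2\delta}\rho,\qquad y=\hat\rho\,e^{x\Delta/(k-1)}.$$
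Define $s>0$ by $\rho e^{s\Delta}=\delta/4$. Both $x$ and $s$ are $O(\ell/\Delta)$. For some constant $\beta>0$, the hypotheses give
$$\hat\rho^{\,2}\le\eta,\qquad e^\delta\Delta^2\hat\rho^{\,k}e^{x\Delta}\le1-\beta.\tag{7}$$
Since $\hat\rho\Delta\to\infty$, it follows that
$$y^{k-1}=\hat\rho^{\,k-1}e^{x\Delta}=o(1/\Delta),\qquad\hat\rho^{\,k-2}e^{x\Delta}=o(1).\tag{8}$$
The last estimate and the definition of $s$ imply $x\le(k-2)s$.

**Weights.** For $j\ge1$ let
$$b(j)=\max\{0,\ x-(j-1)s\}.$$
Thus $b(1)=x$, and $b(j)=0$ for $j\ge k-1$. Let $\mathcal C$ consist of all states with $w(g)=\eta+b(|g|)$ for every fragment $g$. Define
$$M(S)=\sum_{\substack{f\in\mathcal H\\ f\cap S\ne\varnothing,\ f\not\subseteq S}}b(|f\setminus S|),\qquad T(S)=\hat\rho^{\,|S|}e^{M(S)}.$$
Removing one vertex from a fragment raises its weight by at most $s$. Hence
$$c_{H,G}(S)\le(\rho e^\delta)^{|S|}\exp\Bigl(M(S)+s\sum_{v\in S}d_G(v)\Bigr).\tag{9}$$

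An edge meeting $S$ in $t$ vertices contributes at most $h(t):=b(\max\{1,k-t\})$ to $M(S)$. The function $h$ is convex on $\{0,\dots,k-1\}$, with $h(0)=h(1)=0$, and $h(t)=x$ for $t\ge k-1$. Therefore
$$h(t)\le\frac{(t-1)x}{k-2}\qquad(t\ge1).\tag{10}$$
The same convexity, together with $\sum_f|f\cap S|\le\Delta|S|$, gives
$$T(S)\le y^{|S|}\ \text{ for all }S,\qquad M(S)\le\Delta\,h(|S|)\ \text{ if }|S|\le k-1.\tag{11}$$

**Condition (V).** Since $M(\{v\})=0$, (9) gives $c_{H,G}(v)\le\rho e^{\delta+sd_G(v)}$. Thus $c_{H,\varnothing}(v)\le\sigma/2$. Moreover $\rho e^{\delta+s\Delta}\le\delta/2$, so Lemma 7 gives (V) if some $d_G(v)\ge D$.

From now on assume that all $d_G(v)<D$. Since $sD\le\delta$, (9) shows that pinning $S$ costs at most $T(S)$. This holds in $(H,G)$ and in every state obtained from it by removing members.

**Condition (F).** Let $g$ be a fragment of size $j\ge2$. If $j\ge k-1$, then $T(g)\le y^{k-1}\le\eta$. If $2\le j<k-1$, then (11), (7) and (8) give
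$$T(g)\le\hat\rho^{\,j}\max\bigl\{1,\ e^{x\Delta}(4\rho/\delta)^{k-1-j}\bigr\}\le\max\bigl\{\hat\rho^{\,2},\ (4/\delta)^ky^{k-1}\bigr\}\le\eta.$$
So $g$ satisfies (F).

**Condition (S).** A singleton fragment $\{v\}$ has weight at least $\alpha+1/\Delta$. It therefore suffices to prove
$$\sum_{f\in\mathcal H:\ v\in f}T(f)\le1/\Delta.\tag{12}$$

Call a vertex $u\ne v$ *close* if more than $\delta/x$ edges of size at most $3k$ contain both $u$ and $v$. There are at most $3k\Delta x/\delta=O(\ell)$ close vertices. We split the edges $f\ni v$ into three classes.

*Class 1: $|f|\ge2k-2$.* By (8) and (11), these contribute at most $\Delta y^{2k-2}=o(1/\Delta)$.

*Class 2: $|f|<2k-2$ and every vertex of $f\setminus\{v\}$ is close.* Edges are distinct, so there are $O(\ell^{2k})$ of these. They contribute $O(\ell^{2k}y^k)$. This is $o(1/\Delta)$, because $y^k=o(\Delta^{-k/(k-1)})$.

*Class 3: $|f|<2k-2$ and some $u\in f\setminus\{v\}$ is not close.* An edge $f'$ with a nonzero contribution to $M(f)$ has $|f'\setminus f|\le k-2$, and so $|f'|\le3k$. The edges containing both $u$ and $v$ therefore contribute at most $\delta$ in total.

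Any other edge that meets $f$ in $t\ge1$ vertices contains at least $t-1$ vertices of $f\setminus\{u,v\}$. By (10),
$$M(f)\le\delta+(|f|-2)\frac{x\Delta}{k-2}.$$
Since $|f|\ge k$, and $\hat\rho\,e^{x\Delta/(k-2)}\le1$ by (8),
$$T(f)\le e^\delta\hat\rho^{\,2}\bigl(\hat\rho\,e^{x\Delta/(k-2)}\bigr)^{|f|-2}\le e^\delta\hat\rho^{\,k}e^{x\Delta}\le\frac{1-\beta}{\Delta^2}.$$
This class contributes at most $(1-\beta)/\Delta$.

Summing the three classes proves (12), and Lemma 6 applies. ∎

## 5. Proof of Theorem 3(b)

**Parameters.** We may assume $\gamma<1$. If $r<1/\Delta$, replace both $r$ and $a$ by $1/\Delta$. Then increase $a$ until $re^{a\Delta/(k-1)}=1-\varepsilon$. Now $a=\Theta(\ell/\Delta)$. Put
$$s=\frac{\alpha+1/(\ell\Delta)}{k-1},\qquad\eta=\frac{\sqrt\ell}\Delta,\qquad\nu=\frac{2\log\ell}\Delta,\qquad D'=\frac\Delta{\ell^{1/3}}.$$
Then
$$\rho e^{s\Delta}=1-\varepsilon+o(1),\qquad\eta<s-\nu,\qquad sD=o(1),\qquad\nu D'=o(1).$$
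Fix $\gamma'$ with $\max(1/2,2/k)<\gamma'<\gamma$.

**Weights.** We allow three kinds of fragments.

- A *heavy* fragment $g$ has weight $s\max\{1,k-|g|\}$.
- A *medium* fragment has size at least $k-1$ and weight $s-\nu$.
- A *light* fragment has size at least $k-1$ and weight $\eta$.

Let $\mathcal C$ consist of all such states in which each vertex lies in at most $2D$ light fragments and at most $2D'$ medium fragments.

**Costs.** We only pin sets $S$ of two types: single vertices, and subsets of an edge of $\mathcal H$ that neither belongs to $H$ nor has a fragment in $G$. By linearity, such a set meets each member of $H+G$ at most once. Also by linearity, each vertex lies in at most $|S|$ new fragments.

When pinning $S$, declare every shortened old fragment heavy, and leave the other old fragments unchanged. The new fragments have size at least $k-1$. Give them all the same weight $\omega\in\{s,s-\nu,\eta\}$.

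Shortening raises the weight of a heavy, medium or light fragment by at most $s$, $s+\nu$ or $2s$, respectively. A vertex $v\in S$ therefore accounts for an increase of at most
$$s\,d_G(v)+\omega(\Delta-d_G(v))+2D'\nu+2Ds.$$
Let $d=\max_vd_G(v)$. Provided the resulting state belongs to $\mathcal C$,
$$c_{H,G}(S)\le\bigl(\rho\,e^{\omega\Delta+(s-\omega)d+o(1)}\bigr)^{|S|}.$$

Heavy new fragments are always permitted. Medium ones are permitted if $d+|S|\le2D'$, and light ones if $d+|S|\le2D$. These three choices give
$$c_{H,G}(S)\le(1-\varepsilon/2)^{|S|}\quad\text{always},\tag{13}$$
$$c_{H,G}(v)\le\ell^{-2}\quad\text{if }d\le D',\tag{14}$$
$$c_{H,G}(S)\le\Delta^{-\gamma'|S|}\quad\text{if }d\le D\text{ and }|S|\le D.\tag{15}$$
In particular $c_{H,\varnothing}(v)\le\sigma/2$.

**The remaining hypotheses of Lemma 6.** Let $G\ne\varnothing$, and choose $v$ with $d_G(v)=d$.

If $d>D'$, then $W_G(v)\ge\eta D'=\ell^{1/6}$, and (13) gives (V).

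If $D<d\le D'$, then $W_G(v)\ge\eta D=\ell^{-3/2}$. By (14), the left side of (V) is at most $e^{-\ell^{-3/2}}+\ell^{-2}+O(\sigma)<1$.

Finally suppose $d\le D$. By (13) and (15), every set $S$ occurring in (F) or (S) costs at most
$$\max\{\Delta^{-\gamma'|S|},\ (1-\varepsilon/2)^D\}.$$
For $|S|\ge2$ this is at most $\eta$, since $2\gamma'>1$. So a fragment of size at least two satisfies (F).

For $|S|\ge k$ it is at most $1/(\ell\Delta^2)$, since $k\gamma'>2$. A singleton fragment is necessarily heavy, with weight $(k-1)s=\alpha+1/(\ell\Delta)$. So it satisfies (S).

Lemma 6 now applies. ∎

## 6. Proof of Theorem 4(a)

As in Samotij's example, our hypergraphs have many edges sharing $k-1$ vertices. We nest this structure recursively and use normal families, as in [8, 1].

**Construction.** Put $d=\Delta-1$. Let $\mathcal T_0$ be a single root vertex. To form $\mathcal T_{n+1}$, take a new root $v$ and $d$ disjoint sets $C_1,\dots,C_d$, each of $k-1$ new vertices. Add the edges $C_i\cup\{v\}$. For each $i$, take $d$ fresh copies of $\mathcal T_n$, and add the edge $C_i\cup\{v'\}$ for the root $v'$ of each copy. Every $\mathcal T_n$ is $k$-uniform with maximum degree at most $\Delta$.

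Let all activities equal $\lambda$, and put $p=\lambda/(1+\lambda)$ and $\theta=p^{k-1}$. Let $A_n=Q(\mathcal T_n)$ and $B_n=(1-p)Q(\mathcal T_n-\text{root})$. Splitting according to whether each $C_i$ is fully occupied gives
$$B_{n+1}=(1-p)\bigl[(1-\theta)A_n^d+\theta B_n^d\bigr]^d,\qquad A_{n+1}-B_{n+1}=p\bigl[(1-\theta)A_n^d\bigr]^d.$$
Thus $R_n=A_n/B_n-1$ satisfies
$$R_0=\lambda,\qquad R_{n+1}=\lambda\Bigl[1+\frac\theta{1-\theta}(1+R_n)^{-d}\Bigr]^{-d}.$$

**Rescaling.** Write $\Delta^2\mu^ke^{-\Delta\mu}=e^{i\phi-1}$ with $|\phi|\le\pi$. Let
$$\lambda=\lambda(\zeta)=\mu+(i\phi-\zeta)/\Delta,\qquad\zeta\in U=\{|\zeta|<\varepsilon\}.$$
Then $\Delta^2\lambda^ke^{-\Delta\lambda}\to e^{\zeta-1}$ uniformly on $U$.

Put $u_n=\Delta(\lambda-R_n)$, and write the recursion as $u_0=0$, $u_{n+1}=\Phi_\zeta(u_n)$. For $|u|\le2$, the assumptions on $\mu$ give
$$\frac\theta{1-\theta}(1+\lambda-u/\Delta)^{-d}=(1+o(1))\frac{e^{\zeta-1+u}}{\Delta^2\lambda}=o(1/\Delta).$$
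Consequently
$$\Phi_\zeta(u)\to e^{\zeta-1+u}\quad\text{uniformly for }\zeta\in U,\ |u|\le2.\tag{16}$$

Let $\psi(u)=ue^{1-u}$. The power series of $e^z-1-z$ shows that $u=1$ is the only solution of $\psi(u)=1$ in $|u-1|\le1/2$. Take any fixed $\varepsilon>0$ so small that
$$\psi(u)\ne e^\zeta\quad\text{whenever }|u-1|=1/2\text{ and }|\zeta|\le\varepsilon.\tag{17}$$
It suffices to show that $\lambda(U)$ meets $\mathcal Z_k(\Delta)$ for all large $\Delta$. Suppose this fails along a subsequence.

**The contradiction.** The functions $A_n$ and $B_n$ do not vanish on $U$. Hence each $R_n$ is holomorphic on $U$ and omits $0$ and $-1$. By Montel's theorem, $(u_n)_n$ is a normal family for each fixed $\Delta$ in the subsequence.

If $\operatorname{Re}\zeta<-\varepsilon/3$, then (16) and Cauchy's estimate show that $\Phi_\zeta$ is a contraction of the closed unit disk. So $u_n$ converges on this open part of $U$. By normality and the identity theorem, $u_n$ converges throughout $U$ to a holomorphic function $u_*$.

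Wherever $|u_*|<2$, we have $\Phi_\zeta(u_*)=u_*$, and therefore
$$\psi(u_*(\zeta))=e^\zeta+o(1)\tag{18}$$
uniformly as $\Delta\to\infty$. By (17), $u_*(U)$ avoids the circle $|u-1|=1/2$.

As $\Delta\to\infty$, the value $u_*(-\varepsilon/2)$ tends to the unique fixed point of the limiting contraction. This is the solution of $\psi(u)=e^{-\varepsilon/2}$ in $(1/2,1)$, which exists because (17) forces $\psi(1/2)<e^{-\varepsilon}$. By connectedness, $|u_*-1|<1/2$ throughout $U$.

We may therefore pass to a subsequence of $\Delta$ along which $u_*$ converges to a holomorphic function $u$ with $|u-1|\le1/2$. By (18), $\psi(u(\zeta))=e^\zeta$, so $u(0)=1$. Differentiating at $0$ gives $\psi'(1)u'(0)=1$. This is impossible, since $\psi'(1)=0$. ∎

## 7. Proof of Theorem 4(b)

We apply Zhang's operation [12], which adds a private vertex to each edge, to a Steiner system.

**Construction.** Put $m=k-1$. Let $d$ be the largest multiple of $m$ not exceeding $\Delta$, and put $n=(m-1)d+1$. Wilson's theorem [11] states that for all sufficiently large $n\equiv1\pmod{m(m-1)}$ there is a family of $m$-subsets of $[n]$, called blocks, that covers each pair exactly once. Each point then lies in $d$ blocks.

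Add a private vertex to each block. The resulting hypergraph $\mathcal H$ is linear and $k$-uniform, with maximum degree at most $\Delta$. Let $N(S)$ be the number of blocks contained in $S$. Summing over the private vertices gives
$$Q(\mathcal H)=(1+\lambda)^{-n}\sum_{S\subseteq[n]}\lambda^{|S|}(1+\lambda)^{-N(S)}.\tag{19}$$

Fix $\varepsilon>0$. Put $\lambda=\mu-\zeta/\Delta$, where
$$\zeta\in U=\{|\operatorname{Re}\zeta|<\varepsilon,\ |\operatorname{Im}\zeta|<5\}.$$
The hypotheses give $\operatorname{Re}\mu=-\Theta(\ell/\Delta)$. Hence, uniformly on $U$,
$$|1+\lambda|<1,\qquad y:=|\lambda|\,|1+\lambda|^{-d/m}=e^{\operatorname{Re}\zeta/m}+o(1).$$
It suffices to show that $Q(\mathcal H)$ vanishes somewhere in $U$ for all large $\Delta$. Suppose this fails along a subsequence. Then $F_\Delta=\frac1n\log|Q(\mathcal H)|$ is harmonic on $U$.

**Step 1: $F_\Delta\to0$ locally uniformly.** Since $N(S)\le d|S|/m$, (19) gives $F_\Delta\le\log(1+y)+o(1)$. So these functions are uniformly bounded above.

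For fixed $\zeta$ with $\operatorname{Re}\zeta<0$, Section 5 applies with $r=|\lambda|$, $a=-\operatorname{Re}\lambda$ and a slightly smaller $\gamma$. Using (3) to delete the $n$ points one at a time gives
$$(1-\sigma)^n\le|Q(\mathcal H)|\le(1+\sigma)^n.$$
Thus $F_\Delta\to0$ on the left half of $U$. Harnack's inequality and the identity theorem for harmonic functions imply that $F_\Delta\to0$ locally uniformly on $U$.

**Step 2: a point where $F_\Delta$ is bounded away from zero.** Put $z(\zeta)=\lambda^{-1}(1+\lambda)^d$. Then $z(\zeta)=(1+o(1))z(0)e^{-\zeta}$ uniformly. We can therefore choose $\zeta$ with
$$\operatorname{Re}\zeta=\varepsilon/2,\qquad|\operatorname{Im}\zeta|\le4,\qquad z(\zeta)>0.$$
At this point $y=e^{\varepsilon/(2m)}+o(1)>1$.

The term $S=[n]$ of the sum in (19) has modulus $y^n$. Divide the sum by this term and write $X=[n]\setminus S$. The result is
$$\sum_{X\subseteq[n]}\tau(X),\qquad\tau(X)=\lambda^{-|X|}(1+\lambda)^{N^+(X)},$$
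where $N^+(X)$ is the number of blocks meeting $X$. Write $j=|X|$, and $t_B=|B\cap X|$ for a block $B$.

First,
$$0\le dj-N^+(X)\le\sum_B\binom{t_B}2=\binom j2.$$
Since $z(\zeta)>0$, every term with $j\le\Delta^{1/3}$ has argument $O(j^2|\lambda|)=o(1)$. These terms include $\tau(\varnothing)=1$, so their sum has real part at least $1$.

For the other terms we use
$$N^+(X)-\frac{dj}m=\sum_{B:\,t_B\ge1}\frac{m-t_B}m\ \ge\ \sum_B\frac{t_B(m-t_B)}{m(m-1)}=\frac dm\cdot\frac{j(n-j)}{n-1}.$$
Since $|1+\lambda|^{d/m}=|\lambda|/y\le|\lambda|$, this gives
$$|\tau(X)|\le y^{-j}|\lambda|^{j(n-j)/n}.$$

For $\Delta^{1/3}<j\le n/2$, the sets of size $j$ contribute at most
$$\bigl((en/j)\,|\lambda|^{1-j/n}\bigr)^j$$
in modulus. The base is log-convex in $j$. It is $o(1)$ at both ends of the range, because $1/\Delta\le|\lambda|=o(\Delta^{-2/3})$. So this range contributes $o(1)$ in total.

The sets with $j>n/2$ contribute at most $y^{-n/2}(1+|\lambda|^{1/2})^n=o(1)$.

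It follows that $|Q(\mathcal H)|\ge(1-o(1))y^n$. Hence $F_\Delta(\zeta)\ge\varepsilon/(2m)-o(1)$ at points of a fixed compact subset of $U$. This contradicts Step 1. ∎

## 8. Proofs of Theorem 1 and Corollary 5

**Theorem 1.** Let $R>0$ solve $\Delta^2R^ke^{\Delta R}=1/e$ in the general case, and $Re^{\Delta R/(k-1)}=1$ in the linear case. In both cases $R=\Theta(\ell/\Delta)$.

For each fixed $\varepsilon'>0$, Theorem 3 applies with $r=a=R-\varepsilon'/\Delta$ and a suitable fixed $\varepsilon$. So the disk of this radius is zero-free. Theorem 4 with $\mu=-R$ gives a zero of modulus
$$R+o(1/\Delta)+O\bigl(1/(R\Delta^2)\bigr)=R+o(1/\Delta).$$
The optimal radius is therefore $R+o(1/\Delta)$.

With $L=\Delta R$, the two defining equations read
$$L+k\log L=(k-2)\ell-1,\qquad L+(k-1)\log L=(k-1)\ell.$$
They give $\log L=\log\ell+\log(k-2)+o(1)$ and $\log L=\log\ell+\log(k-1)+o(1)$, respectively. Substituting back yields the stated formulas. ∎

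**Corollary 5(1).** Zero-freeness is Theorem 3(a) with $a=0$. For optimality when $k=3$, apply Theorem 4(a) with $\operatorname{Re}\mu=\varepsilon/\Delta$ and $|\mu|^3=e^{\varepsilon-1}\Delta^{-2}$. This gives a zero with positive real part and modulus $(1+o(1))|\mu|$. Now let $\varepsilon\to0$. ∎

**Corollary 5(2).** Let $\kappa=k-2$ in the general case and $\kappa=k-1$ in the linear case. For fixed $C>0$ and $\varepsilon\in(0,1)$, Theorem 3 applies with $r=C\ell/\Delta$ and $a=(\kappa-\varepsilon)\ell/\Delta$. This handles compact subsets of $\{\operatorname{Re}z>-\kappa\}$.

Now let $\operatorname{Re}z\le-\kappa$, and put $\Delta'=\lfloor\kappa\Delta/|\operatorname{Re}z|\rfloor\le\Delta$. Consider
$$\mu=-t\ell/\Delta'+i(\operatorname{Im}z)\,\ell/\Delta$$
for real $t$ near $\kappa$. With degree bound $\Delta'$, the modulus in Theorem 4(a) is $\Delta^{t-\kappa+o(1)}$, and the modulus in Theorem 4(b) is $\Delta^{t/\kappa-1+o(1)}$. By continuity, the required equality holds for some $t=\kappa+o(1)$. Theorem 4 then supplies zeros $\lambda$ with $\Delta\lambda/\ell\to z$. ∎

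## References

1. F. Bencs and P. Buys, Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs, *Random Structures & Algorithms* 66 (2025), e70018; arXiv:2306.00122.
2. I. Bezáková, A. Galanis, L. A. Goldberg, H. Guo and D. Štefankovič, Approximation via correlation decay when strong spatial mixing fails, *SIAM J. Comput.* 48 (2019).
3. F. V. Fomin, F. Grandoni and D. Kratsch, A measure & conquer approach for the analysis of exact algorithms, *J. ACM* 56 (2009).
4. D. Galvin, G. McKinley, W. Perkins, M. Sarantis and P. Tetali, On the zeroes of hypergraph independence polynomials, *Combin. Probab. Comput.* 33 (2024), 65–84.
5. J. Liu, C. Wang, Y. Yin and Y. Yu, Phase transitions via complex extensions of Markov chains, *STOC 2025*, 903–914; arXiv:2411.06857.
6. J. P. Neumann, A multi-body Dobrushin–Sokal criterion, Part I, arXiv:2508.12078.
7. J. P. Neumann, A multi-body Dobrushin–Sokal criterion, Part II, arXiv:2606.29404.
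8. H. Peters and G. Regts, On a conjecture of Sokal concerning roots of the independence polynomial, *Michigan Math. J.* 68 (2019).
9. A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
10. J. B. Shearer, On a problem of Spencer, *Combinatorica* 5 (1985), 241–245.
11. R. M. Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, *J. Combin. Theory Ser. A* 18 (1975), 71–79.
12. S. Zhang, Hypergraph independence polynomials with a zero close to the origin, arXiv:2305.17822.
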